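\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thr}{Theorem}
\newtheorem{lemma}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thr]{Example}

\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\upharpoonright}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cc}{\mathfrak{c}}

\title{Greedy Proofs that Box and Nabla Products are $D$-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Property $D$ asks that every choice of open neighborhoods, one for each point of a space, have a subcover indexed by a closed discrete set. Write $\square X^\om$ for the countable box power of $X$, $\nabla X^\om$ for its quotient mod finite, $w(X)$ for the weight of $X$, and $\dd$ for the dominating number.

We give a short proof of a theorem of Barriga-Acosta and Gartside, in the following stronger form. For some compact $X$ neither $\square X^\om$ nor $\nabla X^\om$ is $D$. However:

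(1) both are hereditarily $D$ when $X$ is metrizable, of any weight, and when $X$ is scattered and either hereditarily metacompact or of finite height;

(2) $\nabla X^\om$ is hereditarily $D$ when $X$ is first countable with $w(X)\le\om_1$, when $\dd=\cc$ and $X$ is first countable with $|X|\le\cc$, and when $\dd=\om_1$ and $w(X)\le\om_1$; and

(3) for compact $X$, $\square X^\om$ is $D$ when $\dd=\cc$ and $X$ is first countable, and when $\dd=\om_1$ and $w(X)\le\om_1$.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the $D$-property of countable box and nabla products. A \emph{neighbornet} on a space $Y$ attaches to each point $y$ an open set $U(y)$ containing it. For $S\sub Y$ put $U(S)=\bigcup_{y\in S}U(y)$. The space $Y$ is \emph{$D$} if each neighbornet $U$ satisfies $U(D)=Y$ for some closed discrete $D\sub Y$. A recent preprint of Tsaban \cite{Ts} gives, under the Continuum Hypothesis, a regular hereditarily Lindel\"of space which is not $D$. So even for products known to be paracompact, property $D$ needs an argument of its own.

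The \emph{box product} $\square_n X_n$ has as a base all products $\prod_n V_n$ of open sets. Write $x=^*y$ if $x$ and $y$ differ in only finitely many coordinates. Identifying such points gives the \emph{nabla product} $\nabla_n X_n$, with quotient map $q$. Fleissner and Stanley \cite{FS} showed that box products of scattered spaces of height one are $D$, and Peng \cite{Pe} extended this to bounded finite height. Barriga-Acosta and Gartside \cite{BG} then proved the theorem in the abstract, with two further restrictions in (1). They assumed $w(X)\le\dd$ for the box power of a metrizable space, and hereditary paracompactness in place of hereditary metacompactness.

The hardest part of \cite{BG} is the metrizable case. It extends Gruenhage's method of nearly good relations and sticky sets \cite{Gr} to uncountable cardinals, runs a recursion inside an elementary submodel, and uses the theorems that the fibers of $q$ are stratifiable and that stratifiable spaces are $D$. Whole fibers are covered at each step, and the weight restriction is there to bound their extent.

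We need none of these tools. We pick points one at a time, each outside the neighborhoods of those already picked. The points picked after a point $z$ has been covered cannot accumulate at $z$, so only the earlier ones matter. To control them we impose two deadlines. Once a point near $z$ has been picked, $z$ must be covered in fewer than $\dd$ further steps; if that point is also $=^*z$, then $z$ must be covered in finitely many. The key observation is that one classical pairing function on the ordinals meets both deadlines at once. The entire proof for metrizable box powers consists of Lemmas~\ref{l:schedule} and~\ref{l:small} and the proof of Theorem~\ref{th:metric}, and the weight plays no part in it.

The first deadline alone gives (2) and the metrizable nabla case, in a single argument (Theorem~\ref{th:nabla}). This replaces the appeals in \cite{BG} to Williams' $\om_1$-metrization theorem \cite{Wi} and to a computation of Tukey types. Statement (3) is Corollary~\ref{c:compact}. The two scattered cases are treated together in Section~\ref{sec:sct}, where an explicit rank function shows that the products are left-separated.

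Section~\ref{sec:pre} contains the passage from nabla to box products of compacta, followed by our two rules for picking points. The compact counterexample is in Section~\ref{sec:cpta}. That passage and that example are condensed versions of arguments in \cite{BG}, proved in full here so that no result of that paper is assumed.

\section{Preliminaries}\label{sec:pre}

All spaces are Tychonoff. A set is closed discrete exactly when each point of the space has a neighborhood meeting it in a finite set. The map $q$ is open, so the images of the open boxes around $z$ form a base at $q(z)$. We fix a family $\mathcal F$ of size $\dd$ which is cofinal in $\om^\om$ under the pointwise order. Recall that $\dd$ is uncountable, and that no smaller family is cofinal even mod finite.

The hereditary results are stated for powers. Products with distinct factors $X_n$ embed in the corresponding powers of $X=\bigoplus_n X_n$, so nothing is lost.

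\subsection{From Nabla Products to Box Products}

The next result is from \cite{BG}. The middle paragraph of the proof amounts to Kunen's observation \cite{Ku} that $q$ is closed when the factors are compact.

\begin{thr}\label{th:transfer}
If every $X_n$ is compact and $\nabla_n X_n$ is $D$, then $\square_n X_n$ is $D$.
\end{thr}

\begin{proof}
Let $U$ be a neighbornet on $\square_n X_n$, and consider a point $p=q(x)$ of $\nabla_n X_n$. Its fiber is the union of the compact sets $K_m=\prod_{n<m}X_n\times\prod_{n\ge m}\{x(n)\}$. Recursively choose a finite subset $F_m$ of the compact set $K_m\setminus U(\bigcup_{j<m}F_j)$ so that $U(F_m)$ contains this set, and put $D_p=\bigcup_m F_m$. Each point of the fiber lies in some $U(F_m)$, and $U(F_m)\cap D_p$ is finite.

By the tube lemma there are open sets $V^m_n\ni x(n)$, for $m\le n$, such that $\prod_{n<m}X_n\times\prod_{n\ge m}V^m_n\sub U(D_p)$ for every $m$. Then $V(p)=q\big(\prod_n\bigcap_{m\le n}V^m_n\big)$ is an open neighborhood of $p$ whose preimage lies in $U(D_p)$.

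Take a closed discrete $E$ with $V(E)=\nabla_n X_n$, and let $D=\bigcup_{p\in E}D_p$. Then $U(D)=\square_n X_n$. Since $E$ is closed discrete, each $z$ has a neighborhood which meets $D$ only inside $D_{q(z)}$. By the first paragraph, a smaller one meets $D$ in a finite set.
\end{proof}

\subsection{Two Rules for Picking Points}

Let $U$ be a neighbornet on $Y$. A \emph{greedy sequence} is built by picking
\[
d_\xi\in R_\xi=Y\setminus\bigcup_{\eta<\xi}U(d_\eta)
\]
for as long as $R_\xi$ is non-empty. The points picked are distinct, so the recursion stops, and the set $D$ of all the $d_\xi$ satisfies $U(D)=Y$. For $z$ in $Y$ let $\xi(z)$ be the least $\xi$ with $z\in U(d_\xi)$, and put $G(z)=U(d_{\xi(z)})$. This is a neighborhood of $z$, and
\begin{equation}\label{eq:greedy}
z\in R_\eta \ \text{ for } \eta\le\xi(z),
\qquad\text{while}\qquad
d_\eta\notin G(z)\ \text{ for }\eta>\xi(z).
\end{equation}

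The first rule is well known; it goes back to van Douwen and Pfeffer \cite{vDP}. Its hypothesis is a way of saying that $Y$ is left-separated.

\begin{lemma}\label{l:rank}
Let $r$ map $Y$ into a well-ordered set. Suppose each $z$ in $Y$ has a neighborhood $V(z)$ such that $r(y)>r(z)$ for all $y\in V(z)\setminus\{z\}$. Then $Y$ is hereditarily $D$.
\end{lemma}

\begin{proof}
The hypothesis passes to subspaces. Given a neighbornet, always pick $d_\xi\in R_\xi$ with $r(d_\xi)$ least. By \eqref{eq:greedy}, every $y\in D\cap G(z)$ has $r(y)\le r(z)$. Hence $D\cap G(z)\cap V(z)\sub\{z\}$.
\end{proof}

The second rule is our main tool. Following Gruenhage \cite{Gr}, call $C\sub Y$ \emph{$U$-close} if $C\sub U(z)$ for every $z\in C$. Whatever remains uncovered of such a set can be covered in one step. Closing off under countably many tasks of this kind for each point picked is the method of \cite{Gr}; compare also the proof in \cite{AB} that spaces with a point-countable base are $D$. What we add is a timetable, fixed in advance, that bounds the waiting time below every infinite cardinal simultaneously.

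\begin{lemma}\label{l:schedule}
Let $U$ be a neighbornet on $Y$, let $\mu$ be a cardinal, and let $C(y,\alpha)$ be $U$-close for all $y\in Y$ and $\alpha<\mu$. Then there is a greedy sequence such that, for every $z\in Y$ and every infinite cardinal $\kappa\le\mu$, the neighborhood $G(z)$ contains fewer than $\kappa$ points of
\[
D(z,\kappa)=\{y\in D: z\in C(y,\alpha)\text{ for some }\alpha<\kappa\}.
\]
\end{lemma}

\begin{proof}
All arithmetic in this proof is ordinal arithmetic. Put
\[
s(\eta,\alpha)=2^\alpha\cdot(2\cdot\eta+1).
\]
Clearly $s(\eta,\alpha)>\eta$. As for the integers, $s$ is one-to-one: cancel the smaller power of $2$ on the left, and note that no ordinal is both even and odd. Moreover,
\begin{equation}\label{eq:deadline}
s(\eta,\alpha)<\eta+\kappa\quad\text{for every infinite cardinal }\kappa>\alpha.
\end{equation}
Indeed, $\kappa$ is closed under the ordinal operations, and $\beta\cdot\kappa=\kappa$ for $0<\beta<\kappa$. So if $\eta=\kappa\cdot\delta+j$ with $j<\kappa$, then $s(\eta,\alpha)=\kappa\cdot\delta+s(j,\alpha)<\kappa\cdot\delta+\kappa=\eta+\kappa$.

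Build a greedy sequence subject to one rule: \emph{if $\xi=s(\eta,\alpha)$ with $\alpha<\mu$, and $C(d_\eta,\alpha)$ meets $R_\xi$, then pick $d_\xi$ from the intersection.}

Fix $z$ and $\kappa$ with $D(z,\kappa)\ne\emptyset$. Let $\eta$ be least with $d_\eta\in D(z,\kappa)$, take $\alpha<\kappa$ with $z\in C(d_\eta,\alpha)$, and put $\sigma=s(\eta,\alpha)$. If $z$ is still uncovered at stage $\sigma$, then the rule puts $d_\sigma$ in the $U$-close set $C(d_\eta,\alpha)$, and so $z\in U(d_\sigma)$. In any case $\xi(z)\le\sigma$. By \eqref{eq:greedy},
\[
G(z)\cap D(z,\kappa)\sub\{d_\zeta:\eta\le\zeta\le\sigma\},
\]
and by \eqref{eq:deadline} this set has fewer than $\kappa$ elements.
\end{proof}

\section{Large Compacta}\label{sec:cpta}

The set $F$ below and its neighbornet are those of \cite{BG}, where arguments of van Douwen \cite{vD} and of Hirata and Yajima \cite{HY} are adapted. A count of countable partial functions takes the place of the elementary submodel used there.

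\begin{exa}\label{ex:compact}
Let $T$ be $[0,1]$ or the Cantor set, and let $K=T^{\cc^+}$. Neither $\square K^\om$ nor $\nabla K^\om$ is $D$.
\end{exa}

\begin{proof}
Property $D$ passes to closed subspaces, so by Theorem~\ref{th:transfer} it is enough to find a closed subspace of $\square K^\om$ which is not $D$. The constant sequences form a closed copy of $K$ with its $G_\delta$-topology. In this topology the sets $\{y:y\rest E=x\rest E\}$, for countable $E\sub\cc^+$, form a base at $x$. Hence
\[
F=\{x\in K:\text{if }\beta<\gamma<\cc^+\text{ and }x(\gamma)\ne0,\text{ then }x(\beta)\notin\{0,x(\gamma)\}\}
\]
is closed. As $|T|=\cc$, the members of $F$ are the $x$ which are one-to-one and non-zero below some $\ell(x)<\cc^+$, and zero from there on. Every ordinal below $\cc^+$ is a value of $\ell$. Define a neighbornet on $F$ by
\[
U(x)=\{y\in F:y(\ell(x))=0\}=\{y\in F:\ell(y)\le\ell(x)\}.
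\]
Suppose $U(D)=F$, so that $\ell$ is unbounded on $D$.

For $\alpha<\cc^+$ there are at most $\cc$ countable partial functions from $\alpha$ to $T$. So there is $h(\alpha)<\cc^+$ such that any of them which extends to a member of $D$ extends to some $a\in D$ with $\ell(a)<h(\alpha)$. Take $\delta<\cc^+$ of cofinality $\om_1$ and closed under $h$, and then $d\in D$ with $\ell(d)\ge\delta$. Let $z\in F$ agree with $d$ below $\delta$ and be zero elsewhere. If $E$ is countable then $E\cap\delta$ is bounded in $\delta$, so some $a\in D$ with $\ell(a)<\delta$ agrees with $d$ on $E\cap\delta$. Then $a\rest E=z\rest E$, and $a\ne z$ since $\ell(z)=\delta$. Thus $D$ accumulates at $z$.
\end{proof}

\section{Scattered: Hereditarily Metacompact or of Finite Height}\label{sec:sct}

Call a neighbornet $W$ \emph{point-finite} if each point lies in $W(x)$ for only finitely many $x$, and \emph{transitive} if $y\in W(x)$ implies $W(y)\sub W(x)$. Such neighbornets play the role of the partial orders with finite up-sets in \cite{BG}.

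\begin{lemma}\label{l:pf}
Every hereditarily metacompact scattered space $X$ has a transitive point-finite neighbornet.
\end{lemma}

\begin{proof}
Removing isolated points one at a time, enumerate $X=\{x_\alpha:\alpha<\theta\}$ so that each $X_\alpha=\{x_\beta:\beta<\alpha\}$ is open. We find a point-finite neighbornet $W_\alpha$ on $X_\alpha$ by induction on $\alpha\le\theta$. At a successor, extend $W_\alpha$ by assigning $X_{\alpha+1}$ to $x_\alpha$. At a limit $\gamma$, take a point-finite open cover $(O_\alpha)_{\alpha<\gamma}$ of $X_\gamma$ with $O_\alpha\sub X_\alpha$. For each $x\in X_\gamma$ choose $\alpha$ with $x\in O_\alpha$, and set $W_\gamma(x)=O_\alpha\cap W_\alpha(x)$. A given point lies in finitely many $O_\alpha$, and for each of these in finitely many $W_\alpha(x)$, so $W_\gamma$ is point-finite.

Finally, $W(x)=\bigcap\{W_\theta(x'):x\in W_\theta(x')\}$ is transitive as well as point-finite.
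\end{proof}

\begin{thr}\label{th:sct}
Let $X$ be scattered, and either hereditarily metacompact or of finite scattered height. Then $\square X^\om$ and $\nabla X^\om$ are hereditarily $D$.
\end{thr}

\begin{proof}
In either case $X$ can be partitioned into layers $L_0,\dots,L_m$ so that each $L_0\cup\dots\cup L_k$ is open and each subspace $L_k$ has a transitive point-finite neighbornet. In the first case use a single layer and Lemma~\ref{l:pf}. In the second use the Cantor--Bendixson levels, which are discrete. For $x\in L_k$ write $h(x)=k$, and let $W(x)\sub L_k$ be the set assigned to $x$. Each set $S(u)=\{x\in X:u\in W(x)\}$ is finite.

We apply Lemma~\ref{l:rank}. Read `almost all' as `all' for the box power, and as `all but finitely many' for the nabla power. Well-order the set $X^\om$. For $z\in X^\om$ and $k\le m$, let $r_k(z)$ be the first $a\in X^\om$ such that
\begin{equation}\label{eq:rank}
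a(n)\in W(z(n))\quad\text{for almost all $n$ with }z(n)\in L_k.
\end{equation}
There is such an $a$, namely $z$. Order the tuples $r(z)=(r_0(z),\dots,r_m(z))$ lexicographically. In the nabla case $r(z)$ depends only on $q(z)$. Given $z$, define open neighborhoods of the points $z(n)$ by
\[
V_n=\Big(W(z(n))\cup\bigcup_{j<h(z(n))}L_j\Big)\setminus\bigcup_{k\le m}\Big(S\big(r_k(z)(n)\big)\setminus\{z(n)\}\Big).
\]

Let $y\in\prod_nV_n$ represent a point different from that represented by $z$. We must show that $r(y)>r(z)$. Let $k$ be least such that the set
\[
A=\{n:y(n)\in L_k,\ y(n)\ne z(n)\}
\]
is non-empty (for the nabla power, infinite). After resetting finitely many coordinates of $y$ to those of $z$ in the nabla case, we have $y(n)=z(n)$ whenever $h(y(n))<k$. As $h(y(n))\le h(z(n))$ for all $n$, the same holds whenever $h(z(n))<k$. Hence $r_j(y)=r_j(z)$ for $j<k$.

Now let $a=r_k(y)$. If $z(n)\in L_k$, then $y(n)\in L_k$ by the previous paragraph, so $y(n)\in W(z(n))$ and $W(y(n))\sub W(z(n))$. Thus $a$ satisfies \eqref{eq:rank} for $z$, and $a\ge r_k(z)$. On the other hand, some $n\in A$ has $a(n)\in W(y(n))$, which gives $y(n)\in S(a(n))\setminus\{z(n)\}$. Since $y(n)\in V_n$, this rules out $a=r_k(z)$. So $r_k(y)>r_k(z)$.
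\end{proof}

\section{Small Weight or Character, and Metrizable Factors}\label{sec:metric}

We need one standard diagonalization, whose first case comes from Roitman's work on paracompactness (see \cite{Ro}).

\begin{lemma}\label{l:small}
If $X$ is first countable, or if $\dd=\om_1$, then every subset of $\nabla X^\om$ of size less than $\dd$ is closed.
\end{lemma}

\begin{proof}
Let $A\sub X^\om$ have size less than $\dd$, and suppose $q(z)\notin q(A)$. We want open sets $V_n\ni z(n)$ such that each $a\in A$ has $a(n)\notin V_n$ for infinitely many $n$. If $A=\{a_0,a_1,\dots\}$ is countable, let $V_n=X\setminus\{a_i(n):i\le n,\ a_i(n)\ne z(n)\}$. This settles the case $\dd=\om_1$.

If $X$ is first countable, fix a decreasing open base $(V_n^k)_k$ at each $z(n)$. For $a\in A$ and $m\in\om$ choose $n=n_a(m)\ge m$ with $a(n)\ne z(n)$, and then $g_a(m)$ with $a(n)\notin V_n^{g_a(m)}$. As $|A|<\dd$, there is an increasing $f\in\om^\om$ which exceeds each $g_a$ infinitely often. Put $V_n=V_n^{f(n)}$. Whenever $f(m)>g_a(m)$ and $n=n_a(m)$, we have $f(n)>g_a(m)$, and so $a(n)\notin V_n$.
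\end{proof}

\subsection{Nabla powers}

\begin{thr}\label{th:nabla}
The space $\nabla X^\om$ is hereditarily $D$ in each of the following cases:
\begin{enumerate}
\item[(a)] $X$ is metrizable;
\item[(b)] $X$ is first countable, $w(X)\le\dd$ and $w(X)<\aleph_\om$ (both inequalities hold if $w(X)\le\om_1$);
\item[(c)] $\dd=\cc$, and $X$ is first countable with $|X|\le\cc$;
\item[(d)] $\dd=\om_1$ and $w(X)\le\om_1$.
\end{enumerate}
\end{thr}

\begin{proof}
In each case there is a family $\mathcal P$ of at most $\dd$ continuous pseudometrics on $X$ with this property: given open sets $V_n$ and points $x_n\in V_n$, for $n\in\om$, there is one $\rho\in\mathcal P$ such that every $V_n$ contains a $\rho$-ball around $x_n$. In case (a) a compatible metric suffices. Otherwise embed $X$ in $[0,1]^\mu$, where $\mu=\cc$ in case (c), and $\mu=\aleph_k\le\dd$ with $k$ finite in cases (b) and (d). Pull back a compatible metric from $[0,1]^A$, for each $A$ in a cofinal family of countable subsets of $\mu$. There is such a family of size at most $\mu$. For $\cc$ take all countable subsets. For $\aleph_k$ use induction on $k$, since countable subsets of $\om_{k+1}$ are bounded.

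For $z\in\nabla X^\om$ and $i=(\rho,f)\in\mathcal P\times\mathcal F$, let $N(z,i)$ be the open set of all $y$ such that $\rho(z(n),y(n))<2^{-f(n)}$ for all but finitely many $n$. (The choice of representatives is immaterial.) Let $U$ be a neighbornet on a subspace $Y$. For each $z\in Y$ choose $i_z=(\rho,f)$ so that $U(z)$ contains every $x\in Y$ with $\rho(z(n),x(n))<2\cdot2^{-f(n)}$ for all but finitely many $n$. By the triangle inequality, each of the sets
\[
C(y,i)=\{z\in Y:i_z=i\text{ and }y\in N(z,i)\}
\]
is $U$-close. Identify $\mathcal P\times\mathcal F$ with $\dd$, and let $D$ come from Lemma~\ref{l:schedule}.

For $z\in Y$ we have $D\cap N(z,i_z)\sub D(z,\dd)$. So $G(z)\cap N(z,i_z)$ contains fewer than $\dd$ points of $D$. Those other than $z$ form a closed set, by Lemma~\ref{l:small}. Hence $D$ is closed discrete in $Y$.
\end{proof}

Compact first countable spaces have size at most $\cc$, by Arhangel'skii's theorem \cite{Ar}. So Theorems~\ref{th:transfer} and~\ref{th:nabla} give:

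\begin{cor}\label{c:compact}
Let $X$ be compact. If $\dd=\cc$ and $X$ is first countable, or if $\dd=\om_1$ and $w(X)\le\om_1$, then $\square X^\om$ is $D$.
\end{cor}

The Continuum Hypothesis implies both $\dd=\cc$ and $\dd=\om_1$, so all of these conclusions are consistent. In \cite{BG} a second route to the conclusion of (c) is also offered, from Roitman's Model Hypothesis. It quotes from her work a well-ordered increasing cover of the nabla product such that each point is isolated in the first member containing it. We neither use nor reprove that decomposition. Given one, Lemma~\ref{l:rank} applies at once, with $r(z)$ the index of that first member.

\subsection{Box powers of metrizable spaces}

In a box power, a set of size less than $\dd$ may accumulate at $z$. But for first countable $X$, Lemma~\ref{l:small} shows that it can do so only through points which are $=^*z$. Countably many extra $U$-close sets take care of these points.

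\begin{thr}\label{th:metric}
For every metrizable space $X$, the box power $\square X^\om$ is hereditarily~$D$.
\end{thr}

\begin{proof}
Fix a compatible metric $\rho$, a subspace $Y$ of $\square X^\om$, and a neighbornet $U$ on $Y$. For $z\in Y$ choose $f_z\in\mathcal F$ so that $U(z)$ contains every $x\in Y$ satisfying
\begin{equation}\label{eq:double}
\rho(z(n),x(n))<2\cdot2^{-f_z(n)}
\end{equation}
for all $n$. Put $N(z)=\{y\in Y:\rho(z(n),y(n))<2^{-f_z(n)}\text{ for all }n\}$. Fix one representative in each $=^*$-class. Choose $m_z$ so that $z$ agrees with the representative of its class at all $n\ge m_z$, and let $t_z$ be the finite sequence $f_z\rest m_z$.

For $y\in Y$, $f\in\mathcal F$ and $t\in\om^{<\om}$, define
\begin{align*}
C(y,f)&=\{z\in Y:y\in N(z)\text{ and }f_z=f\},\\
C(y,t)&=\{z\in Y:y\in N(z),\ y=^*z\text{ and }t_z=t\}.
\end{align*}
These sets are $U$-close. If $x,z\in C(y,f)$, the triangle inequality through $y(n)$ gives \eqref{eq:double} for every $n$. If $x,z\in C(y,t)$, it gives \eqref{eq:double} for $n<|t|$. For $n\ge|t|$ we then have $x(n)=z(n)$, because $x$ and $z$ both agree there with the representative of the class of $y$.

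Index $\om^{<\om}$ by the finite ordinals and $\mathcal F$ by the infinite ordinals below $\dd$, and let $D$ come from Lemma~\ref{l:schedule}. Then $U(D)=Y$. Fix $z\in Y$. Every $y\in D\cap N(z)$ lies in $D(z,\dd)$, since $z\in C(y,f_z)$. If also $y=^*z$, then $y$ lies in $D(z,\om)$, since $z\in C(y,t_z)$. So $G(z)\cap N(z)$ contains fewer than $\dd$ points of $D$, and only finitely many of them are $=^*z$. By Lemma~\ref{l:small} and the continuity of $q$, some neighborhood of $z$ omits all the others. Hence $D$ is closed discrete in $Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} A. V. Arhangel'skii, \emph{On the cardinality of bicompacta satisfying the first axiom of countability}, Soviet Math. Dokl. 10 (1969), 951--955.

\bibitem{AB} A. V. Arhangel'skii and R. Z. Buzyakova, \emph{Addition theorems and $D$-spaces}, Comment. Math. Univ. Carolin. 43 (2002), 653--663.

\bibitem{BG} H. A. Barriga-Acosta and P. M. Gartside, \emph{Box and nabla products that are $D$-spaces}, arXiv:2111.10482 (2021).

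\bibitem{vD} E. K. van Douwen, \emph{Covering and separation properties of box products}, in: Surveys in General Topology, Academic Press, 1980, 55--129.

\bibitem{vDP} E. K. van Douwen and W. F. Pfeffer, \emph{Some properties of the Sorgenfrey line and related spaces}, Pacific J. Math. 81 (1979), 371--377.

\bibitem{FS} W. G. Fleissner and A. M. Stanley, \emph{$D$-spaces}, Topology Appl. 114 (2001), 261--271.

\bibitem{Gr} G. Gruenhage, \emph{A note on $D$-spaces}, Topology Appl. 153 (2006), 2229--2240.

\bibitem{HY} Y. Hirata and Y. Yajima, \emph{On the $D$-property of certain products}, Topology Appl. 195 (2015), 297--311.

\bibitem{Ku} K. Kunen, \emph{Paracompactness of box products of compact spaces}, Trans. Amer. Math. Soc. 240 (1978), 307--316.

\bibitem{Pe} L.-X. Peng, \emph{On products of certain $D$-spaces}, Houston J. Math. 34 (2008), 165--179.

\bibitem{Ro} J. Roitman, \emph{More paracompact box products}, Proc. Amer. Math. Soc. 74 (1979), 171--176.

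\bibitem{Ts} B. Tsaban, \emph{A consistent solution of the $D$-space problem}, arXiv:2609.08039 (2026).

\bibitem{Wi} S. W. Williams, \emph{Box products}, in: Handbook of Set-Theoretic Topology, North-Holland, 1984, 169--200.

\end{thebibliography}

\end{document}
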